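# Chang's omitting types theorem without compactness and for types of arbitrary complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spada recently proved Chang's omitting types theorem for first-order Łukasiewicz logic. We strengthen it in two directions. First, we prove a version that needs neither compactness nor continuity. It covers the standard semantics of every left-continuous t-norm with rational constants, and it contains Spada's theorem. This version allows auxiliary variables in the generating types, and we show that they can be eliminated exactly when all connectives are continuous. Second, in Łukasiewicz logic we remove the bound on the complexity of the omitted types and weaken the hypothesis on the theory. The resulting family of omitted types is maximal. Finally, one level above Chang's bound, the omissibility of a single formula can be equivalent to the continuum hypothesis.

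## 1. Introduction

### Setting

Predicates take values in $[0,1]$, equality is crisp, and $\exists,\forall$ are $\sup,\inf$. A formula is *true* if its value is $1$.

A *logic* is a set $C$ of finitary connectives on $[0,1]$ whose term functions include $\min$ and $\max$ and satisfy:

> **(Sep)** For $0\le r<s\le1$ there are unary term functions $u$ (nondecreasing) and $v$ (nonincreasing) with $u(r)<u(s)=1$ and $v(s)<v(r)=1$.

We call $C$ *continuous* if all its members are continuous. We call it *tame* if it is countable and each member has a $G_\delta$ graph.

For a left-continuous t-norm $*$, let $C_*$ consist of $*$, its residuum $\to$, $\min$, $\max$ and the rational constants. Every $C_*$ is a tame logic. Łukasiewicz logic, with or without rational constants, is a continuous logic. Both facts are checked in Section 2.

Let $\Sigma_k,\Pi_k$ be the usual prenex classes, and put $B_k=\Sigma_k\cup\Pi_k$. A *$k$-embedding* preserves the values of all $B_k$-formulas. We write $M\preccurlyeq_kN$ if the inclusion is a $k$-embedding.

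Fix a signature $L$, a satisfiable theory $T$ and $n\ge0$. For a possibly infinite tuple $\bar a$ in $M$, let $\operatorname{tp}^M(\bar a)$ be the set of $\Sigma_{n+1}$-formulas true of $\bar a$. A *type* is a set of formulas realized in some model of $T$. The types to be omitted have finitely many variables.

A type $\Gamma(\bar x)$ is **$\kappa$-generated** if there is a $\Sigma_{n+1}$-type $\Delta(\bar x,\bar y)$ with $|\bar y|\le\kappa$ and $T\cup\Delta\models\Gamma$. A $\Sigma_{n+2}$-type is **$(n+2)$-existential** if it is not $0$-generated. In Łukasiewicz logic this is the notion of [15], by compactness.

### Previous results

Chang [6] proved his theorem for classical logic; see Keisler [14] for the forcing approach. The best many-valued version known to me is the following.

> **Spada's theorem** [15]. In Łukasiewicz logic with rational constants, let $T$ be a $\Pi_{n+2}$-theory. Every $M\models T$ has an extension $M^*\models T$ that realizes all $\Sigma_{n+1}$-types realized in $M$ and omits all $(n+2)$-existential types.

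The proof gives $M\preccurlyeq_nM^*$. It relies on compactness and on the continuity of the connectives. Spada also proves a second theorem, on infinity-universal types, which we do not treat.

Other many-valued omitting types theorems are of the Henkin–Orey kind and concern non-principal types. See [1, 3, 5, 9] for real-valued logics, including infinitary ones, and [2, 8] for general fuzzy logics.

### New results

**Theorem 1.** *Let $C$ be any logic, $T$ a $\Pi_{n+2}$-theory, and $\bar a$ a tuple of finite or infinite length $\kappa$ in $M\models T$. Assume that*

- *(a) $\kappa\ge|L|+|C|+\aleph_0$, or*
- *(b) $L$ is countable and $C$ is tame.*

*Then $T$ has a model $M^*$ of size at most $\kappa+\aleph_0$ that realizes $\operatorname{tp}^M(\bar a)$ and omits every $\Sigma_{n+2}$-type that is not $\kappa$-generated. If $\bar a$ enumerates $M$ (repetitions allowed), we may take $M\preccurlyeq_nM^*$.*

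For example, take $\kappa=0$ in Gödel logic, product logic or any other $C_*$. Then every satisfiable $\Pi_{n+2}$-theory in a countable signature has a model omitting all $(n+2)$-existential types at once.

**Theorem 2.**

1. *If $C$ is continuous, every $\kappa$-generated type is $0$-generated.*
2. *Let $C$ be discontinuous, $n=0$ and $1\le\kappa\le\aleph_0$. There are a universal theory $T$ in a countable signature, a model $M$ of size $\kappa$ and a $\Pi_1$-type $\Gamma$ with two properties. First, $\Gamma$ is not $\lambda$-generated for any $\lambda<\kappa$. Second, every model of $T$ realizing $\operatorname{tp}^M(a)$ for each $a\in M$ realizes $\Gamma$.*

*Hence Spada's statement holds verbatim in $C$ if and only if $C$ is continuous. It holds in $C_*$ if and only if $*$ is isomorphic to the Łukasiewicz t-norm.*

Thus Theorem 1 contains Spada's theorem, and for $\kappa\le\aleph_0$ its number of auxiliary variables is optimal in every discontinuous logic.

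Now let $C$ be continuous, and let $C'\supseteq C$ be any set of connectives. The theory $T$ and the prenex classes still refer to $C$. For finite $\bar x$, let $X_{\bar x}$ be the set of maximal $\Sigma_{n+1}$-types in $\bar x$.

For $p\in X_{\bar x}$ and a $C'$-formula $\varphi(\bar x)$, define the *generic value* $\varphi[p]$ by recursion. An atomic formula gets its common value at the realizations of $p$ in models of $T$. Connectives act pointwise. For a fresh variable $y$, put
$$(\exists y\,\varphi)[p]=\sup\{\varphi[q]:p\subseteq q\in X_{\bar xy}\},$$
and use $\inf$ for $\forall$.

Call $T$ *generically true* if $\sigma[p]=1$ for all $\sigma\in T$ and $p\in X_\emptyset$. Call a type $\Gamma(\bar x)$ of $C'$-formulas *generically omitted* if no $p\in X_{\bar x}$ has $\gamma[p]=1$ for all $\gamma\in\Gamma$.

**Theorem 3.** *Let $C$ be continuous. Every $\Pi_{n+2}$-theory is generically true. If $T$ is generically true, the following hold.*

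1. *Every $M\models T$ has a $\preccurlyeq_n$-extension $M^*\models T$, of size at most $|M|+|L|+|C'|+\aleph_0$, in which $\varphi^{M^*}(\bar a)=\varphi[\operatorname{tp}^{M^*}(\bar a)]$ for all $C'$-formulas. So $M^*$ omits all generically omitted types, whatever their complexity.*
2. *For $\varphi\in\Sigma_{n+2}$, the number $\varphi[p]$ is the least value of $\varphi$ at a realization of $p$ in a model of $T$. So a $\Sigma_{n+2}$-type is generically omitted if and only if it is $(n+2)$-existential.*
3. *No type can be added to the family in (1). If $\Gamma$ is not generically omitted, some model of $T$ has no $\preccurlyeq_n$-extension to a model of $T$ omitting $\Gamma$ and all generically omitted types.*

*Conversely, let $T$ be a $\Pi_{n+4}$-theory each of whose models has a $\preccurlyeq_n$-extension to a model of $T$ omitting all $(n+2)$-existential types. Then $T$ is generically true.*

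Example 11 shows that the hypothesis is strictly weaker than Spada's and the conclusion strictly stronger.

Call a type *always omissible* if every model of $T$ has a $\preccurlyeq_n$-extension to a model of $T$ omitting it. For $\Pi_{n+2}$-theories and $\Sigma_{n+2}$-types, non-generation is an exact criterion for this (Section 3). The last theorem shows that, for $n=0$, relaxing either bound leaves no exact criterion that is invariant under set-theoretic forcing.

**Theorem 4.** *In Łukasiewicz logic, with $n=0$, there are a finite universal theory and a single $\Pi_2$-formula $\gamma$ such that $\{\gamma\}$ is always omissible if and only if the continuum hypothesis holds. The same is true for a finite $\Sigma_2$-theory and a single $\Pi_1$-formula.*

**Sources of the methods.** Theorem 1(a) uses the usual existential closure construction. Theorem 1(b) uses Robinson's finite forcing [14, 3], with extra requirements that make limits respect discontinuous connectives.

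Theorem 3 uses existentially universal structures [13]. In two-valued and positive logic it is known that maximal existential types determine all formulas in such structures [13, 4]. Infinitely generic real-valued structures appear in [10, 15]. What Theorem 3 adds is the graded evaluation, its agreement with Spada's criterion, the maximality and the converse.

Theorem 4 encodes Sierpiński's decomposition of the plane [16]. For different obstructions, in complete metric structures, see [11].

## 2. Preliminaries

**The examples.** In $C_*$, condition (Sep) holds with $u(t)=q\to t$ and $v(t)=t\to q$ for a rational $q\in(r,s)$. The t-norm is monotone and left-continuous, hence lower semicontinuous. The residuum is upper semicontinuous, because $(x\to y)\ge t$ is equivalent to the closed condition $x*t\le y$. Semicontinuous functions have $G_\delta$ graphs, so $C_*$ is tame.

In Łukasiewicz logic without constants, $u(t)=t\oplus t$ works if $r<\frac12\le s$. Otherwise $t\oplus t$ or $t\odot t$ doubles the gap $s-r$, so finitely many steps lead to the first case. Negation then gives $v$.

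**Standard facts.** The following hold in every logic.

- **(F1)** If $M\preccurlyeq_kN$, then on passing from $M$ to $N$, values of $\Sigma_{k+1}$-formulas can only increase, and values of $\Pi_{k+1}$-formulas can only decrease.
- **(F2)** If $U$ is the union of a $\preccurlyeq_k$-chain $(M_i)$, then $M_i\preccurlyeq_kU$. The value of a $\Sigma_{k+1}$-formula in $U$ is the supremum of its values in the $M_i$ containing the parameters. So $\Pi_{k+2}$-sentences true in all $M_i$ are true in $U$.
- **(F3)** Every subset $A$ of a structure lies in an elementary substructure of size at most $|A|+|L|+|C|+\aleph_0$.
- **(F4)** Up to equivalence, $\Sigma_k$ is closed under $\min$.

For (F2), induct on the prefix. For (F3), close under approximate witnesses. For (F4), use that $\min$ commutes with nonempty suprema and infima in each argument.

**Lemma 5.** *Let $\varphi\in\Sigma_k$ and $0\le r<s\le1$. There are $\varphi^+\in\Sigma_k$, $\varphi^-\in\Pi_k$ and $\beta<1$ such that, in every structure,*
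$$\varphi>s\ \Rightarrow\ \varphi^+=1,\ \varphi^-\le\beta;\qquad \varphi<r\ \Rightarrow\ \varphi^+\le\beta,\ \varphi^-=1.$$
*The same holds with $\Sigma_k$ and $\Pi_k$ exchanged.*

*Proof.* Write $\varphi=Q\psi$ with $\psi$ quantifier-free, and let $Q'$ be the dual prefix. Take $u,v$ from (Sep). Put $\varphi^+=Q\,u(\psi)$, $\varphi^-=Q'\,v(\psi)$ and $\beta=\max(u(r),v(s))$.

Induct on $Q$. The empty prefix is handled by monotonicity. If $\exists x\,\theta>s$, some instance of $\theta$ exceeds $s$. If $\exists x\,\theta<r$, all instances are below $r$. In both cases apply the induction hypothesis to those instances. The case of $\forall$ is dual. ∎

An *open system* is a finite set of inequalities $\rho>r$ or $\rho<r$, with $\rho\in B_n$ and $r\in\mathbb Q$.

**Lemma 6.** *Suppose $\operatorname{tp}^M(\bar a)\subseteq\operatorname{tp}^N(\bar b)$.*

1. *We have $\xi^M(\bar a)\le\xi^N(\bar b)$ for $\xi\in\Sigma_{n+1}$, and $\pi^M(\bar a)\ge\pi^N(\bar b)$ for $\pi\in\Pi_{n+1}$. In particular $B_n$-formulas have equal values. If $\bar a$ enumerates $M$, then $\bar a\mapsto\bar b$ is an $n$-embedding.*
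2. *If an open system $O(\bar a,\bar z)$ has a solution in $M$, then $O(\bar b,\bar z)$ has one in $N$.*

*Proof.* (1) If an inequality fails, apply Lemma 5 with $r<s$ strictly between the two values. Then $\xi^+$, respectively $\pi^-$, is a $\Sigma_{n+1}$-formula true of $\bar a$ but not of $\bar b$.

(2) Fix a solution in $M$, and discard the inequalities satisfied by all values in $[0,1]$. For each remaining inequality, apply Lemma 5 with two thresholds strictly between its bound and the value of $\rho$ at the solution. This gives $\delta_i\in B_n$ and $\beta_i<1$ such that $\delta_i$ is true at the solution and $\delta_i>\beta_i$ implies the inequality. The formula $\exists\bar z\min_i\delta_i$ is true of $\bar a$, hence of $\bar b$. So some tuple in $N$ satisfies $\delta_i>\beta_i$ for all $i$. ∎

Continuous logics are compact [7]: a set of closed conditions on values of sentences is satisfiable if each finite subset is satisfiable up to arbitrarily small error.

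**Lemma 7.** *Let $C$ be continuous, let $\bar a,\bar b$ be finite, and suppose $\operatorname{tp}^M(\bar a)\subseteq\operatorname{tp}^N(\bar b)$. Then there are an elementary extension $N'$ of $N$ and an $n$-embedding $f:M\to N'$ with $f(\bar a)=\bar b$.*

*Proof.* Take the elementary diagram of $N$ and new constants $c_m$ for $m\in M$. Add the conditions $c_{a_i}=b_i$, and $\rho(c_{\bar m})=\rho^M(\bar m)$ for $\rho\in B_n$. By Lemma 6(2), each finite subset is approximately satisfiable in $N$. Apply compactness. ∎

## 3. Proof of Theorem 1

The last sentence of the theorem follows from Lemma 6(1).

### Case (a)

By (F3) we may assume $|M|\le\kappa$. Given $A\models T$ of size at most $\kappa$, list in a sequence of length $\kappa$ all pairs $(\pi,r)$, where $\pi$ is a $\Pi_{n+1}$-sentence over $A$ and $r\in\mathbb Q$.

Build a $\preccurlyeq_n$-chain of models of $T$ starting at $A$, taking unions at limits by (F2). At the step for $(\pi,r)$, pass to a $\preccurlyeq_n$-extension satisfying $T$ and $\pi<r$, if one exists. By (F3), all models can be kept of size at most $\kappa$.

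Repeat this procedure $\omega$ times starting from $M$, and let $M^*$ be the union. Then $M^*\models T$, and $M^*$ realizes $\operatorname{tp}^M(\bar a)$ by (F1).

Let $M^*\preccurlyeq_nN\models T$, and let $\pi$ be a $\Pi_{n+1}$-sentence over $M^*$. If $\pi^N<r$, then $N$ was an available extension at the step for $(\pi,r)$. Hence $\pi^{M^*}<r$ by (F1). So $\pi^{M^*}\le\pi^N$, and consequently $\varphi^{M^*}\le\varphi^N$ for every $\Sigma_{n+2}$-sentence $\varphi$ over $M^*$.

Suppose $\bar b$ realizes a $\Sigma_{n+2}$-type $\Gamma$ in $M^*$. Let $\bar m$ enumerate $M^*$ with length $\kappa$, and put $\Delta=\operatorname{tp}^{M^*}(\bar b,\bar m)$. By Lemma 6(1), any realization of $\Delta$ in a model of $T$ gives an $n$-embedding of $M^*$. By the previous paragraph, the image of $\bar b$ realizes $\Gamma$. So $\Gamma$ is $\kappa$-generated.

### Case (b)

By case (a) we may assume that $\kappa$ is finite. Add constants $\bar c$ and put $T'=T\cup\operatorname{tp}^M(\bar a)(\bar c)$. This is a $\Pi_{n+2}$-theory. Add also a countably infinite set $H$ of constants.

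A *condition* is an open system of sentences of the expanded signature that holds in some model of $T'$. It *forces* a statement if that statement holds in all models of $T'$ satisfying it. For $f\in C$, write the graph of $f$ as $\bigcap_mW_{f,m}$ with each $W_{f,m}$ open.

Consider the following countably many requirements on a condition $O$.

- **(D1)** For a $B_n$-sentence $\rho$ and $m\ge1$: $O$ confines $\rho$ to an interval of length less than $1/m$.
- **(D2)** For a $k$-ary $f\in C$, quantifier-free sentences $\rho_1,\dots,\rho_k$ and $m$: there is a closed $F\subseteq W_{f,m}$ such that $O$ forces $(\rho_1,\dots,\rho_k,f(\bar\rho))\in F$.
- **(D3)** For $\theta(\bar z)\in B_n$, with $\bar z$ possibly empty, and $r\in\mathbb Q$: either $O$ forces $\exists\bar z\,\theta\le r$, or $O$ contains $\theta(\bar h)>r'$ for some $\bar h$ in $H$ and $r'>r$.
- **(D4)** For the same $\theta,r$: either $O$ forces $\forall\bar z\,\theta\ge r$, or $O$ contains $\theta(\bar h)<r'$ for some $\bar h$ in $H$ and $r'<r$.

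Every condition can be enlarged to meet any one requirement. For (D1) and (D2), take a model of the condition and put small intervals around the actual values. For (D3) and (D4), if the first alternative fails, take a model where it fails and name a witness by unused constants.

Choose conditions $O_0\subseteq O_1\subseteq\cdots$ such that each requirement is met by some $O_j$. Choose models $N_j$ of $T'$ satisfying $O_j$. By (D1), the limit
$$\nu(\rho)=\lim_j\rho^{N_j}$$
exists for every $B_n$-sentence $\rho$. By (D3) and (D4) with $\bar z$ empty, $\nu$ satisfies every inequality in every $O_j$ strictly.

**The model.** Let $M^*$ consist of the closed terms, where $t$ and $t'$ are identified if $\nu(t=t')=1$. Since equality is crisp, this means that $t=t'$ holds in $N_j$ for all large $j$. So it is a congruence, and $P^{M^*}(\bar t)=\nu(P(\bar t))$ is well defined.

We show by induction that $\rho^{M^*}=\nu(\rho)$ for all $B_n$-sentences. For a connective $f$, requirement (D2) puts $(\nu(\rho_1),\dots,\nu(\rho_k),\nu(f(\bar\rho)))$ in every $W_{f,m}$, hence in the graph of $f$.

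For $\rho=\exists z\,\theta$, passing to the limit gives $\nu(\theta(t))\le\nu(\rho)$ for every closed term $t$. If $r<\nu(\rho)$, the first alternative of (D3) is impossible, so $\nu(\theta(h))>r$ for some $h$. Thus $\nu(\rho)=\sup_t\nu(\theta(t))$. The case of $\forall$ is dual. In particular, $M^*$ satisfies every $O_j$.

Let $\forall\bar y\exists\bar z\,\theta$ be an axiom of $T'$, with $\theta\in\Pi_n$. For closed terms $\bar t$ and $r<1$, the first alternative of (D3) for $\theta(\bar t,\bar z)$ is impossible. Hence $M^*\models T'$.

**Omission.** Let $\bar b\in M^*$ be named by closed terms $\bar t$. Put $\Delta=\operatorname{tp}^{M^*}(\bar b,\bar c)$, taken in the signature $L$. Let $(\bar b',\bar c')$ realize $\Delta$ in $N\models T$; then $(N,\bar c')\models T'$. We claim that
$$\varphi^N(\bar b')\ge\varphi^{M^*}(\bar b)\qquad\text{for all }\varphi\in\Sigma_{n+2}.$$

Write $\varphi=\exists\bar w\forall\bar z\,\theta(\bar x,\bar w,\bar z)$ with $\theta\in\Sigma_n$, and let $r<\varphi^{M^*}(\bar b)$ be rational. Choose closed terms $\bar s$ with $\forall\bar z\,\theta(\bar t,\bar s,\bar z)>r$ in $M^*$. The second alternative of (D4) is then impossible. So some $O_j$ forces $\forall\bar z\,\theta(\bar t,\bar s,\bar z)\ge r$.

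Regard the finitely many constants from $H$ in $O_j,\bar t,\bar s$ as unknowns, and add the inequalities $(b_i=t_i)>\frac12$ to $O_j$. This is an open system over $(\bar b,\bar c)$ with a solution in $M^*$. By Lemma 6(2), it has a solution over $(\bar b',\bar c')$ in $N$.

Interpret the constants accordingly. Then $N$ satisfies $T'$ and $O_j$, and $\bar t^N=\bar b'$. Hence $\varphi^N(\bar b')\ge r$, which proves the claim.

So every $\Sigma_{n+2}$-type realized by $\bar b$ is $\kappa$-generated, by $\Delta$. ∎

**An exact criterion.** If $\Delta$ generates $\Gamma$ and $M$ realizes $\Delta$, then by (F1) every $\preccurlyeq_n$-extension of $M$ satisfying $T$ realizes $\Gamma$. Together with case (a), this shows that over a $\Pi_{n+2}$-theory, a $\Sigma_{n+2}$-type is always omissible if and only if it is not $\kappa$-generated for any $\kappa$.

**Condition (Sep) cannot be dropped.** In Gödel or product logic without rational constants, let $T$ consist of $\forall x\,\neg\neg R(x)$, $\forall x\,\neg\neg S(x)$ and $\forall x\forall y\,(R(x)\vee S(y))$. Every model satisfies $\forall xR$ or $\forall xS$.

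Yet no $\Sigma_1$-type generates either sentence. The map $\neg\neg$ is an endomorphism of the truth algebra with $\neg\neg t\ge t$. Applying it to a model preserves true $\Sigma_1$-formulas and makes $R=S=1$. We can then add an element with $R=\frac12$ and $S=1$, or the reverse.

## 4. Proof of Theorem 2

**(1)** Let $\Delta(\bar x,\bar y)$ generate $\Gamma$, and let $(\bar a,\bar c)$ realize $\Delta$ in $A\models T$. Suppose $\bar b$ realizes $\operatorname{tp}^A(\bar a)$ in $N\models T$. Take $f:A\to N'$ from Lemma 7. Then $(\bar b,f\bar c)$ realizes $\Delta$, so $\bar b$ realizes $\Gamma$ in $N'$ and hence in $N$. Thus $\operatorname{tp}^A(\bar a)$ generates $\Gamma$.

**(2)** We first show that any discontinuity lets universal axioms describe $\omega$-valued functions.

Let $F\subseteq[0,1]^m$ be closed and nonempty. Let $t\notin F$ have distance $\varepsilon$ from $F$ in the maximum metric. For each coordinate, take $u$ from (Sep) for $t_i<t_i+\varepsilon$ and $v$ for $t_i-\varepsilon<t_i$, whenever these numbers lie in $[0,1]$. The maximum of these functions, applied to their coordinates, equals $1$ on $F$ and is less than $1$ at $t$. So a set of universal axioms can say that a given tuple of atomic formulas always takes its value in $F$.

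Let $f\in C$ be discontinuous at $e\in[0,1]^k$. Choose distinct points $e_j\to e$ whose values $f(e_j)$ are bounded away from $f(e)$, all on the same side. Composing $f$ with $u$ or $v$ gives a term function $g$ with $g(e_j)=1$ for all $j$ and $g(e)<1$.

Put $Z=\{e_j:j<\omega\}$. The set $Z\cup\{e\}$ is closed, and $Z$ is its intersection with $\{g=1\}$. So universal axioms can require a $k$-tuple of predicates to take values in $Z$. We regard such a tuple as a function into $\omega$.

The spaces $Z^a\times\{0,1\}^b$ are discrete, so each of their subsets is the trace of a closed set. Therefore the following is a universal theory $T$.

- $G$ and $Q_j$ $(j<\omega)$ are $\{0,1\}$-valued unary predicates.
- $c(x)$ and $d(w,x)$ are $\omega$-valued, and $c(x)<\kappa$.
- For each $j$: if $G(w)=0$, $c(x)=c(w)$ and $d(w,x)=j$, then $Q_j(x)=0$.

Let $\Gamma=\{\forall w\,G(w)\}$. Let $M=\{m_i:i<\kappa\}$, with $c(m_i)=i$, $d=0$ and $G=Q_j=1$.

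Suppose $N\models T$ realizes each $\operatorname{tp}^M(m_i)$, and let $w\in N$. By Lemma 6(1), some $x\in N$ has $c(x)=c(w)$ and $Q_j(x)=1$ for all $j$. The axiom for $j=d(w,x)$ gives $G(w)=1$. So $N$ realizes $\Gamma$.

Now let $\Delta$ be a $\Sigma_1$-type in fewer than $\kappa$ variables, realized by $\bar b$ in $N\models T$. We find a model of $T$ that realizes $\Delta$ but not $\Gamma$. We may assume $G=1$ on $N$.

Let $B$ be the set of entries of $\bar b$. Take copies $N_m$ $(m<\omega)$ of $N$ that pairwise intersect in $B$. On $N_m\setminus B$, reset $Q_j$ to $0$ for all $j\ge m$. Let $N'$ be the union of the copies together with one new element $w$, and define:

- $G(w)=0$, and $Q_j(w)=0$ for all $j$;
- $c(w)$ to be a number below $\kappa$ that $c$ does not take on $B$;
- $d(w,x)=m$ for $x\in N_m\setminus B$;
- all remaining values of $d$ to be $0$.

Only $w$ has $G=0$. If $c(x)=c(w)$, then $x\notin B$, and so $Q_{d(w,x)}(x)=0$. Hence $N'\models T$.

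Each formula of $\Delta$ mentions only finitely many $Q_j$. It is therefore true of $\bar b$ in some $N_m$, and so in $N'$ by (F1). Since $\Gamma$ fails in $N'$, the type $\Delta$ does not generate $\Gamma$.

**The equivalences.** If $C$ is continuous, Spada's statement follows from (1) and Theorem 1(a). Otherwise (2) refutes it. With $\kappa=\aleph_0$, it does so even if $\Gamma$ is given dummy free variables.

Suppose $C_*$ is continuous. We use two standard facts about continuous t-norms [12, §2.1]. If $e$ is idempotent, then $e*y=\min(e,y)$. If there is no idempotent in $(0,1)$, the t-norm is isomorphic to the product or the Łukasiewicz t-norm.

An idempotent $e\in(0,1)$ would give $e\to y=y$ for $y<e$ and $e\to e=1$, a discontinuity. The product residuum is discontinuous at $(0,0)$. So $*$ is isomorphic to the Łukasiewicz t-norm. The converse holds because order automorphisms of $[0,1]$ are homeomorphisms. ∎

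## 5. Proof of Theorem 3

Here $C$ is continuous and all tuples are finite. We write $X$ for the appropriate $X_{\bar x}$.

By compactness and Zorn's lemma, every $\Sigma_{n+1}$-type extends to a member of $X$. If $\bar b$ realizes $p\in X$ in a model of $T$, then $\operatorname{tp}(\bar b)=p$. By Lemma 6(1), generic values are therefore well defined.

Call a structure $A$ *closed* if $\operatorname{tp}^A(\bar a)\in X$ for every $\bar a$, including the empty tuple. Call it *rich* if, in addition, every $q\in X_{\bar xy}$ containing $\operatorname{tp}^A(\bar a)$ equals $\operatorname{tp}^A(\bar a,b)$ for some $b\in A$.

**Lemma 8.** *If $U$ is rich, then $\varphi^U(\bar a)=\varphi[\operatorname{tp}^U(\bar a)]$ for every $C'$-formula $\varphi$.*

*Proof.* Induct on $\varphi$. The atomic case is Lemma 6(1), and connectives act pointwise. For quantifiers, the types $\operatorname{tp}^U(\bar a,b)$ with $b\in U$ are exactly the members of $X_{\bar xy}$ containing $\operatorname{tp}^U(\bar a)$. ∎

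**Lemma 9.** *Every $N\models T$ has a $\preccurlyeq_n$-extension $N^+\models T$ such that, for all $\bar a\in N$:*

- *the type $p=\operatorname{tp}^{N^+}(\bar a)$ lies in $X$;*
- *every $q\in X_{\bar xy}$ containing $p$ is realized by $(\bar a,b)$ for some $b\in N^+$.*

*If $M_j\models T$ and $M_j^+\preccurlyeq_nM_{j+1}$ for all $j<\omega$, then $\bigcup_jM_j$ is rich.*

*Proof.* Extend the set of $\Sigma_{n+1}$-sentences over $N$ that are true in $N$ to a maximal set $D$ of $\Sigma_{n+1}$-sentences over $N$ satisfiable with $T$. Let $N_1\models T\cup D$. By Lemma 6(1), we may assume $N\preccurlyeq_nN_1$.

Let $\bar a\in N$, and extend $\operatorname{tp}^{N_1}(\bar a)$ to $p\in X$. By Lemma 7, $N_1$ has a $\preccurlyeq_n$-extension satisfying $T$ in which $\bar a$ realizes $p$. This extension satisfies $D$, so $p(\bar a)\subseteq D$ by maximality. Hence $\operatorname{tp}^{N_1}(\bar a)=p$.

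If $p\subseteq q\in X_{\bar xy}$ and $q_0\subseteq q$ is finite, then $\exists y\min q_0$ belongs to $p$, since $p$ is maximal. So $q(\bar a,y)$ is approximately finitely satisfiable in $N_1$. By compactness, one elementary extension $N^+$ of $N_1$ realizes all these sets.

For the last assertion, let $\bar a\in M_j$. By (F1) and maximality, $\operatorname{tp}^{M_i}(\bar a)$ is the same member of $X$ for all $i>j$. By Lemma 6(1), each $\Sigma_{n+1}$-formula has the same value at $\bar a$ in all these $M_i$. By (F2), it has that value in the union. So the union is closed, and the models $M_j^+$ supply the required elements $b$. ∎

Taking $M_{j+1}=M_j^+$, we see that every model of $T$ has a rich $\preccurlyeq_n$-extension. In particular, every $p\in X$ is the type of a tuple in such an extension.

**Lemma 10.** *Let $A$ be closed, and let $\bar b$ realize $\operatorname{tp}^A(\bar a)$ in $N\models T$. Then $\varphi^A(\bar a)\le\varphi^N(\bar b)$ for all $\varphi\in\Sigma_{n+2}$.*

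*Proof.* Take $f:A\to N'$ from Lemma 7. By maximality, $\operatorname{tp}^A(\bar c)=\operatorname{tp}^{N'}(f\bar c)$ for every $\bar c\in A$. By Lemma 6(1), $f$ preserves the values of $\Pi_{n+1}$-formulas. Taking suprema gives the inequality. ∎

*Proof of Theorem 3.* If $T$ is $\Pi_{n+2}$, the rich structures just built satisfy $T$ by (F2). So $T$ is generically true, by Lemma 8.

Now let $T$ be any generically true theory. By Lemma 8, all rich structures satisfy $T$.

(1) Take a rich $\preccurlyeq_n$-extension $U$ of $M$. By (F3), take a $C'$-elementary substructure $M^*$ of $U$ that contains $M$ and has the stated size. Apply Lemma 8.

(2) The value $\varphi[p]$ is attained in a rich model of $T$, and it is least by Lemma 10. So a $\Sigma_{n+2}$-type fails to be generically omitted exactly when some $p\in X$ generates it. Any $\Sigma_{n+1}$-type in $\bar x$ that generates it extends to such a $p$.

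(3) Choose $p$ with $\gamma[p]=1$ for all $\gamma\in\Gamma$, and let $\bar a$ realize $p$ in $M\models T$. Suppose $M\preccurlyeq_nN\models T$ and $N$ omits all generically omitted types.

Let $\Theta$ be the set of all $C'$-formulas true of $\bar a$ in $N$. It is realized in $N$, so some $q\in X$ has $\theta[q]=1$ for all $\theta\in\Theta$. A tuple of type $q$ in a rich structure then realizes $\Theta$, which contains $p$. Hence $q=p$.

Suppose $\gamma^N(\bar a)<1$ for some $\gamma\in\Gamma$. By (Sep), choose $v$ with $v(\gamma^N(\bar a))=1>v(1)$. Then $v(\gamma)\in\Theta$, whereas $v(\gamma)[p]=v(1)<1$. This contradiction shows that $\bar a$ realizes $\Gamma$ in $N$.

For the converse we need two observations.

*A model $A$ of $T$ omitting all $(n+2)$-existential types is closed.* Let $\Gamma$ be the set of $B_{n+1}$-formulas true of $\bar a\in A$. It is a $\Sigma_{n+2}$-type realized in $A$, so some $p\in X$ generates it. Let $\bar b$ realize $p$ in a model of $T$. Then $\bar b$ realizes $\Gamma$, so $\operatorname{tp}^A(\bar a)\subseteq p$. If some $\xi\in p$ had $\xi^A(\bar a)<1$, Lemma 5 would give $\xi^-\in\Gamma$ that is not true of $\bar b$. So $\operatorname{tp}^A(\bar a)=p$.

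*If $A\preccurlyeq_nA'$ are closed models of $T$, then $A\preccurlyeq_{n+2}A'$.* By maximality, tuples from $A$ have the same type in both. Lemma 10, applied in both directions, shows that $\Sigma_{n+2}$-values agree. If some $\pi\in\Pi_{n+2}$ had different values, so would a suitable $\pi^-\in\Sigma_{n+2}$.

Now let $T$ satisfy the hypothesis of the converse, and let $p\in X_\emptyset$. Choose closed models $M_j$ of $T$ with $M_0\models p$ and $M_j^+\preccurlyeq_nM_{j+1}$. Their union is rich and satisfies $p$. The $M_j$ form a $\preccurlyeq_{n+2}$-chain, so the union satisfies the $\Pi_{n+4}$-theory $T$ by (F2). By Lemma 8, $\sigma[p]=1$ for all $\sigma\in T$. ∎

**Example 11 (both improvements are strict).** Work in Łukasiewicz logic with $n=0$. Let the universal theory $T_0$ say that $P_i,Q_i$ $(i<\omega)$ and $S$ are crisp, and that
$$\neg\bigl(P_i(x)\wedge Q_i(w)\wedge S(x,w,y)\bigr)\qquad(i<\omega).$$
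By maximality and Lemma 7, the closed models of $T_0$ are its existentially closed models in the classical sense. Put $\sigma=\exists x\forall w\exists y\,S(x,w,y)$.

*Every rich $U$ satisfies $\sigma$.* We can add to $U$ a point satisfying no $P_i$, so by richness $U$ contains such a point $x$. For any $w\in U$ we can add a point $y$ with $S(x,w,y)$, so $U$ already contains one.

*Some closed model satisfies $\neg\sigma$.* Let $\mathcal K$ be the class of models of $T_0$ in which each element satisfies some $P_i$ and only finitely many $Q_i$. This class is closed under unions of chains, so it has a member $A$ that is existentially closed in $\mathcal K$.

Suppose a quantifier-free $\theta(\bar a,\bar b)$ holds in a model of $T_0$ extending $A$, with $\bar a\in A$ and $\bar b$ outside $A$. Choose $m$ above all indices occurring in $\theta$ and all $i$ for which $Q_i$ holds somewhere on $\bar a$. Restrict the extension to $A\cup\bar b$ and modify it as follows. On $\bar b$, make $P_m$ true and make $Q_i$ false for $i\ge m$. Delete the $S$-triples that lie neither in $A$ nor in $\bar a\bar b$.

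The result belongs to $\mathcal K$ and still satisfies $\theta(\bar a,\bar b)$. So $A$ is existentially closed among all models of $T_0$. In particular, every $Q_i$ is nonempty in $A$. Since each element satisfies some $P_i$, we get $A\models\neg\sigma$.

By Lemma 10, $A$ omits all $2$-existential types. Thus $M^*=M=A$ satisfies Spada's conclusion, yet it realizes the generically omitted type $\{\neg\sigma\}$.

Every model of $T_0$ embeds in a rich one. So $T_0\cup\{\sigma\}$ has the same $\Sigma_1$-types as $T_0$ and is generically true. It is not $\Pi_2$-axiomatizable, because $A$ satisfies all $\Pi_2$-sentences true in a rich extension of $A$.

## 6. Proof of Theorem 4

Use predicates $P(x)$, $K(w,z)$, $F(w,x,y)$ and $E(w,x,y)$. Note that $|s-t|=\neg(s\leftrightarrow t)$ is a Łukasiewicz term function. Let $T$ consist of the universal closures of $K(w,z)\vee\neg K(w,z)$ and of
$$\begin{aligned}
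&\neg K(w,w)\ \vee\ (P(x)\leftrightarrow P(x'))\ \vee\ (P(y)\leftrightarrow P(y'))\\
&\quad\vee\ \bigl(E(w,x,y)\to|F(w,x,y)-F(w,x',y)|\bigr)\\
&\quad\vee\ \bigl(E(w,x,y)\to|F(w,x,y)-F(w,x,y')|\bigr).
\end{aligned}$$
Put
$$\alpha(w)=\forall z\,K(w,z),\qquad \gamma'=\alpha(w)\wedge\neg E(w,x,y),\qquad \gamma=(\forall w'\,\neg\alpha(w'))\vee\gamma'.$$
Up to equivalence, $\gamma'$ is $\Pi_1$ and $\gamma$ is $\Pi_2$. A model of $T$ omits $\{\gamma\}$ exactly when:

> $(\dagger)$ some $w$ satisfies $\alpha$, and every such $w$ has $E(w,x,y)>0$ for all $x,y$.

These are also exactly the models of the $\Sigma_2$-theory $T'=T\cup\{\exists w\,\alpha(w)\}$ that omit $\{\gamma'\}$. We treat both pairs together.

**Omissibility implies CH.** Let $M$ have universe $[0,1]$, with $P(s)=s$, $K=1$ and $E=F=0$. It is a model of $T'$ realizing $\gamma$ and $\gamma'$. Suppose an extension of $M$ satisfies $T$ and $(\dagger)$, and fix $w$ satisfying $\alpha$ there.

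For $s,t\in[0,1]$, write $f(s,t)=F(w,s,t)$ and $e(s,t)=E(w,s,t)>0$. Put
$$\begin{aligned}
H&=\{(s,t):|f(s,t)-f(s',t)|\ge e(s,t)\text{ for all }s'\ne s\},\\
V&=\{(s,t):|f(s,t)-f(s,t')|\ge e(s,t)\text{ for all }t'\ne t\}.
\end{aligned}$$
The second axiom gives $H\cup V=[0,1]^2$.

Fix $t$ and $k\ge1$. The points $s$ with $(s,t)\in H$ and $e(s,t)\ge1/k$ have $1/k$-separated values $f(s,t)$, so there are finitely many of them. Hence $\{s:(s,t)\in H\}$ is countable for each $t$. Likewise $\{t:(s,t)\in V\}$ is countable for each $s$.

Suppose $2^{\aleph_0}>\aleph_1$, and take $Y\subseteq[0,1]$ of size $\aleph_1$. Then some $s$ has $(s,t)\notin H$ for all $t\in Y$. So $\{s\}\times Y\subseteq V$, a contradiction.

**CH implies omissibility.** Let $\prec$ well-order $[0,1]$ in type $\omega_1$. For each $t$, choose an injection $i_t:\{s:s\preceq t\}\to\omega$. Define
$$k(s,t)=\begin{cases}2i_t(s)+1&\text{if }s\preceq t,\\ 2i_s(t)+2&\text{if }t\prec s.\end{cases}$$
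If $s\preceq t$, then $k(s',t)\ne k(s,t)$ for all $s'\ne s$. If $t\prec s$, then $k(s,t')\ne k(s,t)$ for all $t'\ne t$.

Given $M\models T$, add one element $o$. Let $h:M\cup\{o\}\to M$ be any map fixing $M$ pointwise, and put $P(o)=P(h(o))$. For $w\in M$, put
$$K(w,o)=0,\qquad F(w,x,y)=F(w,hx,hy),\qquad E(w,x,y)=E(w,hx,hy).$$
For the new element, with $k=k(P(x),P(y))$, put
$$K(o,z)=1,\qquad F(o,x,y)=\frac1k,\qquad E(o,x,y)=\frac1{k(k+1)}.$$

Instances of the second axiom with $w\in M$ reduce through $h$ to instances in $M$. Instances with $w=o$ follow from the two properties of $k$, since $|1/k-1/k'|\ge1/(k(k+1))$ for positive integers $k'\ne k$. So the extension satisfies $T$.

The only element satisfying $\alpha$ is $o$, and $E(o,x,y)>0$ for all $x,y$. Hence $(\dagger)$ holds. ∎
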